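# An elementary proof of strong boundedness for separable Rosenthal compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodos proved that all members of an analytic family of separable Rosenthal compacta, coded by uniformly bounded sequences of continuous functions on the Cantor set, strongly embed into a single such compactum. We give a short proof from the definitions. We build the universal sequence directly from a continuous parametrization of the family and compute its pointwise cluster points. The proof needs neither Rosenthal's compactness theorem, nor Ramsey's theorem, nor the tree representation of analytic sets.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$ and $\Delta=2^{\mathbb N}$. All norms are supremum norms. Let $B$ be the closed unit ball of $C(\Delta)$, and give $B^{\mathbb N}$ the product of the norm topologies. For a sequence $\mathbf g=(g_n)$ of real functions on a set, let $K(\mathbf g)$ be the closure of $\{g_n:n\in\mathbb N\}$ in the topology of pointwise convergence. A function is *Baire-1* if it is the pointwise limit of a sequence of continuous functions.

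Following [3], $\mathrm{SRC}$ is the set of all $\mathbf g\in B^{\mathbb N}$ with pairwise distinct terms such that $K(\mathbf g)$ consists of Baire-1 functions. We say that $\mathbf g$ *strongly embeds* into $\mathbf f$ if both of the following hold:

- $K(\mathbf g)$ embeds homeomorphically into $K(\mathbf f)$.
- For every $\varepsilon>0$ there are $l_0<l_1<\cdots$ such that, for all $m\in\mathbb N$ and $a_0,\dots,a_m\in\mathbb R$,

$$
\left|\,\max_{0\le i\le m}\Big\|\sum_{n=0}^i a_ng_n\Big\|-\Big\|\sum_{n=0}^m a_nf_{l_n}\Big\|\,\right|\le\varepsilon\sum_{n=0}^m\frac{|a_n|}{2^{n+1}}. \tag{1}
$$

**Theorem 1** (Dodos [3]). *For every analytic set $A\subseteq\mathrm{SRC}$ there is $\mathbf f\in\mathrm{SRC}$ into which every $\mathbf g\in A$ strongly embeds.*

### Previous work

The only earlier proof known to me is the original one. It is related to the tree amalgamations used for classes of Banach spaces by Argyros and Dodos [1] and later by Kurka [5].

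That proof first codes approximations to members of $A$ by an auxiliary analytic subset of $\mathbb N^{\mathbb N}$. It represents this set by a pruned tree on $\mathbb N\times\mathbb N$, embeds the tree in the binary tree, enumerates it compatibly with its order, and attaches a function to each node. Ramsey's theorem, followed by a separate analysis of chains and antichains, shows that every subsequence of the resulting sequence has a pointwise convergent subsequence.

The closure may contain cluster points that are not visibly limits of subsequences. To deal with these, the proof invokes a substantial theorem of Rosenthal [6]: if every subsequence of a uniformly bounded sequence of continuous functions on a Polish space has a pointwise convergent subsequence, then its pointwise closure consists of Baire-1 functions.

### What is new

We show that Theorem 1 needs no theory of Baire-1 functions. It follows at once from an elementary statement about arbitrary sequences in $B$.

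For functions $p,q$ on $\Delta$, write $(p\otimes q)(z,y)=p(z)q(y)$. For $x\in\Delta$ put

$$J_xv=1_{\{x\}}\otimes v .$$

In the pointwise topologies, $J_x$ is a homeomorphism of $\mathbb R^\Delta$ onto the closed subspace of $\mathbb R^{\Delta\times\Delta}$ consisting of the functions that vanish off $\{x\}\times\Delta$. Let

$$P=\{x\in\Delta : x\text{ has infinitely many 1s}\}.$$

**Theorem 2.** *Let $x\mapsto\mathbf g^x=(g^x_n)_n$ be any continuous map from $P$ to $B^{\mathbb N}$. There is a sequence $\mathbf f=(f_l)$ of pairwise distinct continuous functions on $\Delta\times\Delta$, of norm at most 1, with the following properties.*

**(a)** *For every $x\in P$, we have $J_xK(\mathbf g^x)\subseteq K(\mathbf f)$.*

**(b)** *Every nonzero pointwise cluster point of $\mathbf f$ lies in $J_xK(\mathbf g^x)$ for some $x\in P$.*

**(c)** *For every $x\in P$ and every sequence of numbers $\varepsilon_n>0$, there are $l_0<l_1<\cdots$ such that, for all $m$ and all $a_0,\dots,a_m\in\mathbb R$,*

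$$
\left|\,\max_{0\le i\le m}\Big\|\sum_{n=0}^i a_ng^x_n\Big\|-\Big\|\sum_{n=0}^m a_nf_{l_n}\Big\|\,\right|\le\sum_{n=0}^m\varepsilon_n|a_n| .
$$

There are two simplifications.

1. **One evaluation replaces the theorems of Ramsey and Rosenthal.** A cluster point that is nonzero at $(x,y)$ is already a cluster point of the terms that are nonzero at $(x,y)$. Those terms all approximate the single sequence $\mathbf g^x$. One computation then gives both the topological embeddings and membership in $\mathrm{SRC}$.
2. **Continuity replaces the coding.** The parameter $x$ is itself the first variable of our functions. We need no auxiliary analytic set, tree representation, tree embedding or special enumeration.

Several ideas are retained from [3]: multiplying approximants by indicators of cylinders, repeating each term infinitely often, the maps $J_x$, and the use of nested cylinders to produce the maximum in (1). The model for (b) is the classical compactum formed by the indicators of cylinders, the indicators of points, and zero (see [2, §4.3]). No result of either paper is used.

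## 2. Proof of Theorem 2

A *cluster point* of a family $(u_i)$ of functions is a function each of whose pointwise neighbourhoods contains $u_i$ for infinitely many $i$. We use two immediate consequences of this definition. The closure of a sequence consists of its terms and its cluster points. Two sequences whose difference tends to zero pointwise have the same cluster points.

For a finite binary word $s$, let $|s|$ be its length, and let $[s]\subseteq\Delta$ be the clopen cylinder of all sequences that begin with $s$.

### The construction

Fix a map $r:\mathbb N\to\mathbb N$ that takes every value infinitely often. Call a word $s$ *$k$-good* if it ends in 1, $|s|\ge k$, and the nonempty set

$$D_{k,s}=\{g^x_{r(k)}:x\in P\cap[s]\}\subseteq B$$

has diameter less than $2^{-k}$. Each $x\in P$ has arbitrarily long initial segments ending in 1, so by continuity it has a $k$-good initial segment. Let $s_k(x)$ be the shortest one.

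Let $I$ be the countably infinite set of pairs $(k,s)$ such that $s$ is $k$-good and no proper initial segment of $s$ is $k$-good. Thus, for $x\in P$,

$$\{(k,s)\in I:x\in[s]\}=\{(k,s_k(x)):k\in\mathbb N\}. \tag{2}$$

For each $(k,s)\in I$, choose $h_{k,s}\in B$ within distance $2^{-k}$ of every member of $D_{k,s}$. Any point of $B$ sufficiently close to a fixed member of $D_{k,s}$ will do. Since $B$ has no isolated points, there are infinitely many choices. Choosing one at a time, we may therefore take the $h_{k,s}$ nonzero and pairwise distinct. Put

$$f_{k,s}=1_{[s]}\otimes h_{k,s}\qquad((k,s)\in I).$$

These functions are continuous and have norm at most 1. They are pairwise distinct, because $h_{k,s}$ is the only nonzero section $f_{k,s}(z,\cdot)$. Let $\mathbf f=(f_l)$ list them in any order, without repetition.

For $x\in P$ write $f^x_k=f_{k,s_k(x)}$. By construction,

$$\big\|f^x_k-1_{[s_k(x)]}\otimes g^x_{r(k)}\big\|\le2^{-k}. \tag{3}$$

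### Proof of (a)

Fix $x\in P$. Since $|s_k(x)|\ge k$, the indicators $1_{[s_k(x)]}$ tend pointwise to $1_{\{x\}}$. Hence (3) gives

$$f^x_k-J_xg^x_{r(k)}\longrightarrow0\quad\text{pointwise}.$$

The sequence $(J_xg^x_{r(k)})_k$ lists each $J_xg^x_n$ infinitely often. Its set of cluster points is therefore the closure of $\{J_xg^x_n:n\in\mathbb N\}$, which is $J_xK(\mathbf g^x)$. Consequently,

$$\text{the set of cluster points of }(f^x_k)_k\text{ is exactly }J_xK(\mathbf g^x). \tag{4}$$

Each $f^x_k$ is a term of $\mathbf f$, so (a) follows.

### Proof of (b)

Let $u$ be a cluster point of $\mathbf f$, and suppose that $u(x,y)\ne0$ for some $(x,y)\in\Delta\times\Delta$. The set $\{w:w(x,y)\ne0\}$ is an open neighbourhood of $u$, and it contains $f_{k,s}$ only if $x\in[s]$. So $u$ is a cluster point of the subfamily

$$\big(f_{k,s}:(k,s)\in I,\ x\in[s]\big).$$

In particular, this subfamily is infinite. Since $k\le|s|$, it involves infinitely many different words $s$. All of them are initial segments of $x$ ending in 1, so $x\in P$. By (2), the subfamily is $(f^x_k)_k$. By (4), $u\in J_xK(\mathbf g^x)$.

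### Proof of (c)

Fix $x\in P$ and $(\varepsilon_n)$. Recursively choose $k_n$ in the infinite set $r^{-1}(n)$ so that $2^{-k_n}\le\varepsilon_n$ and, if $n\ge1$,

- $s_{k_n}(x)$ is longer than $s_{k_{n-1}}(x)$;
- $f^x_{k_n}$ comes after $f^x_{k_{n-1}}$ in the list $\mathbf f$.

Each requirement excludes only finitely many values of $k_n$. Define $l_n$ by $f_{l_n}=f^x_{k_n}$, and put $V_n=[s_{k_n}(x)]$. Then $l_0<l_1<\cdots$ and $V_0\supsetneq V_1\supsetneq\cdots$.

Given $a_0,\dots,a_m$, let $w=\sum_{n=0}^m a_n1_{V_n}\otimes g^x_n$. By (3),

$$\Big\|w-\sum_{n=0}^m a_nf_{l_n}\Big\|\le\sum_{n=0}^m\varepsilon_n|a_n|.$$

For $z\notin V_0$, the section $w(z,\cdot)$ is zero. For $z\in V_0$, it equals $\sum_{n=0}^i a_ng^x_n$, where $i\le m$ is the largest index with $z\in V_i$. Every $i\le m$ occurs, because the inclusions are strict. Hence

$$\|w\|=\max_{0\le i\le m}\Big\|\sum_{n=0}^i a_ng^x_n\Big\|,$$

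and (c) follows from the triangle inequality. ∎

## 3. Proof of Theorem 1

If $A$ is empty, take the constant functions $f_l=1/(l+1)$.

A nonempty analytic set is a continuous image of $\mathbb N^{\mathbb N}$; this is one of the standard definitions [4, §14.A]. The map

$$(n_0,n_1,\dots)\mapsto0^{n_0}1\,0^{n_1}1\cdots$$

is a homeomorphism of $\mathbb N^{\mathbb N}$ onto $P$. So there is a continuous surjection $x\mapsto\mathbf g^x$ from $P$ onto $A$. Let $\mathbf f$ be the sequence given by Theorem 2.

By (b), each member of $K(\mathbf f)$ is a term of $\mathbf f$, or zero, or $J_xv$ with $x\in P$ and $v\in K(\mathbf g^x)$. In the first two cases it is continuous. In the third, $\mathbf g^x\in\mathrm{SRC}$, so $v$ is the pointwise limit of continuous functions $v_j$. Then $J_xv$ is the pointwise limit of the continuous functions $1_{[x|j]}\otimes v_j$, where $x|j$ is the initial segment of $x$ of length $j$. Thus $K(\mathbf f)$ consists of Baire-1 functions.

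Now let $\mathbf g=\mathbf g^x\in A$. By (a), $J_x$ embeds $K(\mathbf g)$ homeomorphically into $K(\mathbf f)$. Part (c) with $\varepsilon_n=\varepsilon2^{-n-1}$ gives (1).

Finally, compose every $f_l$ with a fixed homeomorphism $\Delta\to\Delta\times\Delta$. Such composition is a linear bijection that preserves continuity, norms and the pointwise topology. It therefore turns $\mathbf f$ into a member of $\mathrm{SRC}$ into which every $\mathbf g\in A$ strongly embeds. ∎
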